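# Minimal Representations on Half-Forms by Cancellation of Poles.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Brylinski quantized the strongly minimal nilpotent orbit of a non-Hermitian simple real Lie group by explicit pseudo-differential operators on half-forms. Her proof of the bracket relations uses Jordan algebras, the Capelli identity of Kostant and Sahi, and a check of cases. We give a short proof which uses none of these. A commutator of the operators is a rational function of the degree of homogeneity. Its poles cancel by a parity argument, so it equals its value at infinity. The one exception, which occurs for $SL(3,\mathbb R)$, is explained by a count of degrees. Unitarity, the norm formula, the reproducing kernel and minimality then follow uniformly.

## §1. Introduction.

**I. The Quantization Theorem.** Let $G_{\mathbb R}$ be a simply-connected simple Lie group of non-Hermitian type, with complexified Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Suppose that $\mathfrak g$ is simple and that its minimal nilpotent orbit has real points. These form an orbit $O_{\mathbb R}$, whose Kostant–Sekiguchi partner is the cone $Y$ of highest weight vectors in $\mathfrak p$.

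In [B], which extends [B-K2], Brylinski quantizes $O_{\mathbb R}$ on a space $H$ of half-forms on $Y$. The algebra $\mathfrak k$ acts by Lie derivatives, and $v\in\mathfrak p$ acts by
$$\pi^v=if_v+\frac{i}{E(E+1)}D_v. \tag{1.1}$$
Here $f_v$ is a linear function, $E$ is the Euler operator, and $D_v$ is a differential operator of order $4$. Her main theorem [B, Theorem 6.3] says that these operators form a representation of $\mathfrak g$, with exactly one exception. The representation is irreducible, unitary and minimal, and has a hypergeometric reproducing kernel. We prove these assertions for every half-form bundle on $Y$, starting with the existence of the $D_v$.

**II. Cancellation of Poles.** On the big cell of $Y$ there are half-forms of every complex degree $r$. On them $D_v$ acts by an operator $d_v(r)$ which is polynomial in $r$. The commutators of the operators (1.1) are therefore rational in $r$, with possible poles at $r=0,\pm1$.

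For $SL(3,\mathbb R)$ the projectivized cone is $\mathbb P^1$, and the $D_v$ are built from $(d/dz)^4$. By the classical lemma of Bol [Bo], this fourth derivative is an invariant operator from degree $1$ to degree $-1$. The same statement holds for all our groups, and on half-forms it is proved by taking a transpose. It determines $d_v(0)$ and $d_v(1)$, and these two values make all three residues vanish. What is left to compute is one leading coefficient.

**III. Outline, and Earlier Work.** In §2 we set up coordinates. In §3 we construct the operators and state the theorems. The main theorem is proved in §4. We derive its consequences in §5 and §6, and give examples in §7. No result of [B] is assumed. We use highest weight theory, standard facts about nilpotent orbits and homogeneous bundles, and Harish-Chandra's integration theorem.

The proof in [B] decomposes $H$ under a Levi subalgebra of $\mathfrak k$. It finds the eigenvalues of four operators on every summand by means of the Capelli identity [K-S] and a Weyl group involution, and it settles the case of lowest degree $1$ from the classification. The closest later treatments are those of Achab and Faraut [A-F] and Achab [A]. They split a Jordan algebra into simple ideals and use Bernstein identities. Our proof of the bracket relations requires no such decomposition and no eigenvalue formula. Other constructions of minimal representations include [Vo], [T] and [F]. Deformation quantization and Hodge theory now give existence and unitarity for large classes of orbits ([L-Y], [D-M], [Y]), by methods which do not produce the operators (1.1).

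Several ingredients below are known. The $D_v$ are due to Brylinski and Kostant [B-K1]. That $\mathfrak k$-finite operators extend to all of $Y$, and that the $D_v$ commute for reasons of weight, is explained in [A-B, §2]. Our coordinates are those of [A-F]. The invariance in Lemma 4.2 belongs to a well-known family of results on determinantal operators, going back to [Bo] and [J-V]. Its consequence (4.4) is analogous to the way the Thomas operator of conformal geometry reduces to the Yamabe operator at a critical weight [B-E-G]. Proving unitarity by a recursion along a ladder of $K$-types is also a standard method.

## §2. Half-Forms on the Cone $Y$.

We keep the hypotheses of §1.I. Thus $\mathfrak k$ is semisimple, the complexification $K$ of the maximal compact subgroup $K_{\mathbb R}$ is simply-connected, and $\mathfrak p$ is an irreducible $K$-module. A bar denotes conjugation with respect to $\mathfrak g_{\mathbb R}$.

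By the Kostant–Sekiguchi correspondence [S], the minimal orbit $O_{\min}$ contains a vector $e\in\mathfrak p$ such that $e$, $h=[e,\bar e]$, $\bar e$ form an $\mathfrak{sl}_2$-triple. Scale the Killing form so that $(e,\bar e)=1$. Since $e$ is a highest root vector of $\mathfrak g$, the eigenspace decompositions under $\operatorname{ad}h$ are
$$\mathfrak k=\mathfrak k_1\oplus\mathfrak k_0\oplus\mathfrak k_{-1},\qquad
\mathfrak p=\mathfrak p_2\oplus\cdots\oplus\mathfrak p_{-2},\qquad
\mathfrak p_2=\mathbb Ce,\quad \mathfrak p_{-2}=\mathbb C\bar e. \tag{2.1}$$
The subalgebras $\mathfrak k_{\pm1}$ are abelian and dual to each other. Let $m$ be their dimension.

Choose a Cartan subalgebra of $\mathfrak k$ containing $h$, and positive roots whose root spaces span an algebra $\mathfrak n\supset\mathfrak k_1$. The vector $e$ is killed by $\mathfrak k_1$, and $\mathfrak k_0$ acts on it by $\psi=(h,\cdot)$. So $\psi$ is the highest weight of $\mathfrak p$, and $\mathfrak p_{2-j}$ is spanned by the iterated brackets $y_1\cdots y_je$ with $y_i\in\mathfrak k_{-1}$. Those with $j\le3$ span the hyperplane $e^\perp\subset\mathfrak p$. The lowest weight is $-\psi$, so $h$ is $K$-conjugate to $-h$.

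Put $Y=K\cdot e$. The map $(t,z)\mapsto t\exp(-\operatorname{ad}z)\bar e$ identifies $\mathbb C^*\times\mathfrak k_1$ with the open cone $Y^o\subset Y$ over the big cell of $\mathbb P(Y)$. The linear function $f_v=(v,\cdot)$ becomes
$$f_v=t\,\phi_v(z),\qquad \phi_v(z)=(\exp(\operatorname{ad}z)v,\bar e). \tag{2.2}$$
In particular $f_e=t$, and $f_{[y,e]}=t\ell_y$ for $y\in\mathfrak k_{-1}$, where $\ell_y(z)=(y,z)$.

We write half-forms on $Y^o$ as multiples of $\sqrt\omega$, where $\omega=t^{-1}dt\wedge dz_1\wedge\cdots\wedge dz_m$. Let $\mathcal W=\mathbb C[z,\partial]$ be the Weyl algebra and let $E=t\,\partial/\partial t$. The algebra of differential operators on half-forms is
$$\mathcal D=\bigoplus_{k\in\mathbb Z}t^k\,\mathcal W[E].$$
The Lie derivative along the vector field $gE+\sum g_j\partial_j$ is the element
$$\tfrac12(gE+Eg)+\tfrac12\sum(g_j\partial_j+\partial_jg_j) \tag{2.3}$$
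of $\mathcal D$. Thus $E$ is the Lie derivative along the Euler field, called $E'$ in [B].

Let $\pi^x\in\mathcal D$ be the Lie derivative by which $x\in\mathfrak k$ acts. It commutes with $E$, and $[\pi^x,f_v]=f_{[x,v]}$. For $x\in\mathfrak k_1$ and $y\in\mathfrak k_{-1}$ we have
$$\pi^x=\partial_x,\qquad
\pi^h=2E-\sum z_j\partial_j-\frac m2,\qquad
\pi^y=\ell_yE+w_y, \tag{2.4}$$
for some $w_y\in\mathcal W$. The last formula holds because $[\pi^y,t]=t\ell_y$. We never need to know $w_y$.

By (2.4) we identify $S(\mathfrak k_1)$ with $\mathbb C[\partial]$. Then
$$\text{the centralizer of $E$ and $\mathfrak k_1$ in $\mathcal D$ is }\ \mathbb C[E]\otimes S(\mathfrak k_1). \tag{2.5}$$

For any $r\in\mathbb C$, put
$$\sigma_r=t^r\sqrt\omega,\qquad M_r=\mathbb C[z]\,\sigma_r.$$
Then $M_r$ is a $\mathfrak k$-module on which $E=r$. Its $\mathfrak k_1$-invariants are the multiples of $\sigma_r$. The weight of $\sigma_r$ is $r\psi-\delta$, where $\delta$ is half the sum of the roots in $\mathfrak k_1$.

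Now fix an algebraic half-form bundle $\mathbf N^{1/2}$ on $Y$, and let $H=\Gamma(Y,\mathbf N^{1/2})$.

**Lemma 2.1.** *There is $r_0\in\frac12\mathbb Z$ such that $H=\bigoplus_{n\ge0}H_{r_0+n}$, where each $H_r\subset M_r$ is an irreducible $K$-module with highest weight vector $\sigma_r$. Write $H_r=F_r\sigma_r$. The largest degree of a polynomial in $F_r$ is $4r-m$. In particular $r_0\ge m/4>0$.*

**Proof.** Line bundles on $Y^o$ are trivial, and the units on $Y^o$ are the monomials in $t$. So $\mathbf N^{1/2}|_{Y^o}$ is generated by some $\sigma_{k/2}$, and its space of sections is the sum of the $M_r$ with $r\in k/2+\mathbb Z$.

As $K$ is semisimple and simply-connected, every line bundle on $Y$ is $K$-homogeneous in a unique way. Hence $H$ is the sum of the locally finite modules $H_r=H\cap M_r$. A non-zero $H_r$ is irreducible, because its highest weight vectors are multiples of $\sigma_r$. Its highest $h$-eigenvalue is $2r-m/2$, and its lowest is the negative of this. By (2.4), the top degree in $F_r$ is $4r-m$. Finally, $H\ne0$ because $Y$ is quasi-affine, and $tH_r\subset H_{r+1}$. ∎

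## §3. Quantization of $O_{\mathbb R}$.

We regard $S(\mathfrak k_1)$ also as the algebra of polynomials on $\mathfrak k_{-1}$, and define $P\in S^4(\mathfrak k_1)$ by
$$P(y)=\tfrac1{4!}\,(e,(\operatorname{ad}y)^4e). \tag{3.1}$$
It has weight $2\psi$ under $\mathfrak k_0$. It is non-zero, since the vectors $y_1y_2y_3y_4e$ span $\mathbb C\bar e$. As an element of $\mathcal W$, it is a constant coefficient operator of order $4$. We use a dot for the action of $\mathcal W$ on polynomials.

**Proposition 3.1.** *There is a unique $\mathfrak k$-equivariant linear map $\mathfrak p\to\mathcal D$, $v\mapsto D_v$, with $D_e=t^{-1}P$. Each $D_v$ is a global differential operator on $\mathbf N^{1/2}$, of order at most $4$ and Euler degree $-1$.*

**Proof.** The operator $D_e$ commutes with $\mathfrak n$ and has weight $\psi$. Let $\alpha$ be a simple root, $y$ a root vector for $-\alpha$, and $n=\psi(\alpha^\vee)$. By the standard presentation of the irreducible module of highest weight $\psi$, we must show that $S=(\operatorname{ad}\pi^y)^{n+1}D_e$ is zero.

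As in any highest weight module, $S$ is killed by $\mathfrak n$. Hence so is $tS$. By (2.5), $tS$ lies in $\mathbb C[E]\otimes S(\mathfrak k_1)$, and so it is $\mathfrak k$-finite. But its weight $2\psi-(n+1)\alpha$ takes the value $-2$ on $\alpha^\vee$, and is not dominant. Therefore $S=0$.

Commutators with $\mathfrak k$ preserve the degree and do not raise the order. Thus the $D_v$ form a finite-dimensional $\mathfrak k$-stable space of rational sections of a homogeneous vector bundle on $Y$. Such a space has no poles. Indeed, some element of $\mathfrak k$ is generically transverse to any given divisor, and applying it would raise the maximal order of pole along that divisor. ∎

The spectrum of $E$ on $H$ is positive. So we may define, on $H$,
$$T_v=\frac1{E(E+1)}D_v,\qquad \pi^v=i(f_v+T_v)\qquad(v\in\mathfrak p). \tag{3.2}$$
Together with the $\pi^x$, $x\in\mathfrak k$, this gives a linear map $\pi:\mathfrak g\to\operatorname{End}H$. Here is the main theorem.

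**Theorem 3.2** ([B, Theorem 6.3]). *The map $\pi$ is a Lie algebra homomorphism, unless $\mathfrak g_{\mathbb R}=\mathfrak{sl}(3,\mathbb R)$ and $r_0=1$. In that case $H_1\simeq\mathbb C^4$ and $\pi$ is not a homomorphism.*

In the next two statements we exclude the exceptional case. Put
$$s_n=\sigma_{r_0+n}=f_e^ns_0,\qquad X_0=2r_0-\frac m2\ge0,\qquad c=P\cdot\phi_{\bar e}.$$
Here $X_0$ is the eigenvalue of $h$ on $s_0$, and $c$ is a number because $\phi_{\bar e}$ is a quartic.

**Theorem 3.3** ([B, Theorems 6.6, 6.8, 8.1]). *The module $H$ is irreducible. It has a unique $\mathfrak g_{\mathbb R}$-invariant positive-definite inner product with $\|s_0\|=1$, and $\pi$ integrates to an irreducible unitary representation of $G_{\mathbb R}$ on the completion $\mathcal H$. The numbers $a,b$ defined by*
$$a+b=r_0+1+X_0,\qquad ab=(r_0+1)X_0+\frac c{r_0} \tag{3.3}$$
*are real and positive, and*
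$$\Big\|\frac{s_n}{n!}\Big\|^2=\frac{(a)_n(b)_n}{n!\,(r_0+1)_n}. \tag{3.4}$$
*The space $\mathcal H$ consists of holomorphic half-forms on $Y$. If $\Pi_0$ is the reproducing kernel of $H_{r_0}$, then that of $\mathcal H$ is*
$$\mathcal K(u,\bar w)={}_1F_2\big(r_0+1;a,b;(u,\bar w)\big)\,\Pi_0(u,\bar w). \tag{3.5}$$

**Theorem 3.4** (cf. [B, Theorem 6.4, Corollary 6.7]). *The annihilator $I\subset\mathcal U(\mathfrak g)$ of $H$ is completely prime, and $\operatorname{gr}I$ is the prime ideal of the closure of $O_{\min}$. Thus $\mathcal H$ is a minimal representation.*

## §4. Bol's Lemma and the Bracket Relations.

In this section we prove Theorem 3.2. The relations involving an element of $\mathfrak k$ hold by equivariance.

By (2.4), the highest $h$-eigenvalue in $M_{r-1}$ is that of $\sigma_r$ minus $2$, and its eigenspace is $\mathbb C\sigma_{r-1}$. Hence
$$D_v\sigma_r=\beta(r)\,(v,e)\,\sigma_{r-1} \tag{4.1}$$
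for some polynomial $\beta$. So every $[T_u,T_v]$ kills every $s_n$. The common kernel of these commutators is $K$-stable, and therefore it is all of $H$. The $f_v$ also commute. It remains to decide when
$$[f_u,T_v]+[T_u,f_v]=-\pi^{[u,v]}\qquad(u,v\in\mathfrak p). \tag{4.2}$$

**Lemma 4.1.** *If (4.2) holds on $H_r$ for $u=e$ and all $v\in e^\perp$, then it holds on $H_r$ for all $u,v$.*

**Proof.** Apply a linear functional on $\operatorname{End}H_r$ to the difference of the two sides. This gives a skew form $(Su,v)$, with $S\in\operatorname{End}\mathfrak p$. By $K$-equivariance of the difference, the form vanishes whenever $u\in Y$ and $v\perp u$. So every point of $Y$ is an eigenvector of $S$. Since $Y$ is irreducible and spans $\mathfrak p$, the map $S$ is scalar. Being skew, it is zero. ∎

Write $D_v=t^{-1}d_v(E)$ with $d_v(r)\in\mathcal W[r]$, so that $d_e=P$. For $r\ne1$, the operator $[f_e,T_v]+[T_e,f_v]$ acts on $H_r\simeq F_r$ as
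$$C_v(r)=\frac{d_v(r)-\phi_vP}{r(r-1)}-\frac{d_v(r+1)-P\phi_v}{r(r+1)}. \tag{4.3}$$
This is a rational function of $r$, with values in a finite-dimensional subspace of $\mathcal W$. The next lemma controls its poles.

**Lemma 4.2.** *The operator $\square=t^{-2}P$ is a $\mathfrak k$-module map $M_1\to M_{-1}$. Consequently, for all $v\in\mathfrak p$,*
$$d_v(1)=\phi_vP,\qquad d_v(0)=P\phi_v. \tag{4.4}$$

**Proof.** The operator $\square$ commutes with $\mathfrak k_0\oplus\mathfrak k_1$. Let $y\in\mathfrak k_{-1}$ and put $R=t\,[\pi^y,\square]\,t$. Then $R$ commutes with $E$, and it commutes with $\mathfrak k_1$ because $[\mathfrak k_1,y]\subset\mathfrak k_0$. Its $h$-weight is $2-1+2=3$. By (2.5), $R=R(E,\partial)$ is homogeneous of degree $3$ in $\partial$.

Transposition is the anti-automorphism of $\mathcal D$ which fixes $t,z$ and negates $E,\partial$. It fixes $\square$, and by (2.3) it negates $\pi^y$. So it fixes $R$, that is,
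$$R(E,\partial)=R(-E,-\partial)=-R(-E,\partial).$$
Hence $R$ kills $M_0$, and $[\pi^y,\square]=t^{-1}Rt^{-1}$ kills $M_1$.

It follows that $D_v=f_v\square$ on $M_1$ and $D_v=\square f_v$ on $M_0$. Indeed, both sides of each equation are equivariant in $v$, and they agree for $v=e$. This is (4.4). ∎

For $y\in\mathfrak k_{-1}$ put $\pi^y(r)=r\ell_y+w_y$. The equation $D_{[y,v]}=[\pi^y,D_v]$ reads
$$d_{[y,v]}(r)=\pi^y(r-1)\,d_v(r)-d_v(r)\,\pi^y(r). \tag{4.5}$$

**Proposition 4.3.** *For $v\in e^\perp$, the function $C_v(r)$ is constant and equals $-\pi^{[e,v]}$.*

**Proof.** By (4.4), the first numerator in (4.3) vanishes at $r=1$ and the second vanishes at $r=-1$. The residue at $r=0$ is
$$-(P\phi_v-\phi_vP)-(\phi_vP-P\phi_v)=0.$$
So $C_v(r)$ is a polynomial.

Let $\nabla_y$ denote differentiation of polynomials on $\mathfrak k_{-1}$ in the direction $y$. Then $[\ell_y,Q]=-\nabla_yQ$ for $Q\in S(\mathfrak k_1)$. By (4.5) and induction,
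$$d_v(r)=(-r)^j\,\nabla_{y_1}\cdots\nabla_{y_j}P+O(r^{j-1})\qquad\text{for }v=y_1\cdots y_je.$$
When $j=3$, the derivative on the right is the linear function $y\mapsto(e,[y,v])=-([e,v],y)$. It is thus the element $-[e,v]$ of $\mathfrak k_1$. When $j\le2$ we have $[e,v]=0$ by (2.1). So for all $v\in e^\perp$,
$$d_v(r)=r^3\,\pi^{[e,v]}+O(r^2).$$
Hence $g(r)=d_v(r)/(r(r-1))$ has the form $r\pi^{[e,v]}+\text{const}+O(1/r)$. Therefore
$$C_v(r)=g(r)-g(r+1)+O(r^{-2})$$
tends to $-\pi^{[e,v]}$ as $r\to\infty$. A polynomial with a finite limit is constant. ∎

This proves (4.2) on every $H_r$ with $r\ne1$. The value $r=1$ occurs only if $r_0=1$.

**Lemma 4.4.** *Suppose $r_0=1$. Then (4.2) holds on $H_1$ if and only if $m\ge2$.*

**Proof.** The $T_v$ kill $H_1$. So on $H_1$ the first fraction in (4.3) must be omitted. Its value at $r=1$ is the derivative $d_v'(1)$. By Proposition 4.3 and Lemma 4.1, the relation (4.2) holds on $H_1$ exactly when $d'_v(1)\cdot F_1=0$ for all $v\in e^\perp$.

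For $p\in F_1$, formula (4.5) gives
$$d_{[y,v]}(r)\cdot p=\pi^y(r-1)d_v(r)\cdot p-d_v(r)\cdot\big(\pi^y(1)\cdot p\big)-(r-1)\,d_v(r)\cdot(\ell_yp). \tag{4.6}$$
The top degree in $F_1$ is $4-m\le3$, so $d_e=P$ kills $F_1$.

Suppose $m\ge2$. We show that $d_v(r)\cdot p$ is divisible by $(r-1)^2$ for all $p\in F_1$, by induction on the length of $v=y_1\cdots y_je$. The first two terms on the right of (4.6) are divisible by the inductive hypothesis, since $\pi^y(1)$ preserves $F_1$. So is the third, since $\deg(\ell_yp)\le3$ and hence $d_v(1)=\phi_vP$ kills $\ell_yp$.

Suppose $m=1$. Then $F_1$ contains a cubic $p$, and $P$ is a non-zero multiple of $\partial^4$. For $y\ne0$, (4.6) gives $d'_{[y,e]}(1)\cdot p=-P\cdot(\ell_yp)\ne0$. ∎

Finally, $\mathfrak k$ acts faithfully on the $m$-dimensional flag variety $\mathbb P(Y)$. So $m=1$ if and only if $\mathfrak k=\mathfrak{sl}_2$. In that case $\dim\mathfrak p=5$ and $\mathfrak g_{\mathbb R}=\mathfrak{sl}(3,\mathbb R)$. If also $r_0=1$, then $F_1$ is the space of polynomials of degree at most $3$. This proves Theorem 3.2. ∎

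## §5. The Inner Product and the Reproducing Kernel.

We now prove Theorem 3.3. By (4.1) we can write $T_vs_n=\gamma_n(v,e)s_{n-1}$, with $\gamma_0=0$. The bracket relations themselves determine the $\gamma_n$.

**Lemma 5.1.** *We have $c>0$, and for $n\ge1$,*
$$\gamma_n=n(X_0+n-1)+\frac{cn}{r_0(r_0+n)}=\frac{n(n-1+a)(n-1+b)}{r_0+n}>0. \tag{5.1}$$

**Proof.** Take coordinates $z_j$ with respect to a basis of $\mathfrak k_1$ which is orthonormal for the positive form $-(x,\overline{x'})$. If $P=\sum p_\alpha\partial^\alpha$, then $\phi_{\bar e}(z)=\overline{P(\bar z)}=\sum\bar p_\alpha z^\alpha$. Hence $c=\sum\alpha!\,|p_\alpha|^2>0$.

Apply (4.2), with $u=e$ and $v=\bar e$, to $s_n$. Since $T_es_n=0$ and $D_ef_{\bar e}s_n=cs_n$, we get
$$\gamma_{n+1}-\gamma_n=X_0+2n+\frac c{(r_0+n)(r_0+n+1)}.$$
Summing gives the first expression in (5.1), which is positive. It equals the second by (3.3). ∎

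Declare the $H_r$ mutually orthogonal, and give $H_{r_0+n}$ the $K_{\mathbb R}$-invariant inner product with $\|s_n\|^2=\gamma_1\cdots\gamma_n$. Then (3.4) holds.

The adjoints $f_{\bar v}^{\dagger}$ depend linearly and equivariantly on $v$. The weight argument for (4.1) shows that $f_{\bar v}^\dagger s_n=\gamma_n'(v,e)s_{n-1}$ for some scalar $\gamma'_n$. Taking $v=\bar e$ and pairing with $s_{n-1}$, we find $\gamma_n'=\gamma_n$. So the common kernel of the operators $T_v-f_{\bar v}^\dagger$ contains every $s_n$. It is $K$-stable, and so it is $H$. Therefore $\mathfrak g_{\mathbb R}$ acts by skew-Hermitian operators.

A $\mathfrak g$-submodule of $H$ is a sum of some of the inequivalent $K$-modules $H_r$. Now $\pi^es_n=is_{n+1}$, and for $n\ge1$ the vector $\pi^{\bar e}s_n$ has the non-zero component $i\gamma_ns_{n-1}$. So $H$ is irreducible, and its invariant inner product is unique up to a scalar. By Harish-Chandra's theorem [W, §6.A.4], an irreducible admissible $(\mathfrak g,K)$-module with an invariant positive-definite inner product is the space of $K_{\mathbb R}$-finite vectors of an irreducible unitary representation on its completion. This gives the representation on $\mathcal H$.

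**Lemma 5.2.** *The numbers $a$ and $b$ are real and positive.*

**Proof.** Their sum and product are positive, so it suffices to show that they are real. Since $\beta(r)=r(r-1)\gamma_n$ for $r=r_0+n$, formula (5.1) gives the polynomial identity
$$\beta(r)=(r-1)(r-r_0)(r-r_0-1+a)(r-r_0-1+b).$$
Suppose $\beta(r)=0$. The common kernel $L\subset M_r$ of the $D_v$ is a $\mathfrak k$-submodule which contains $\sigma_r$. It is proper, as $P\ne0$. So $M_r/L$ has a highest weight vector of weight $r\psi-\delta-\mu$, where $\mu$ is a non-empty sum of roots in $\mathfrak k_1$.

The Casimir operator of $\mathfrak k$ commutes with $E$, $\mathfrak k_1$ and $h$. By (2.5) it lies in $\mathbb C[E]$, and so it is scalar on $M_r$. Comparing its values on the two highest weights gives
$$2(r\psi-\delta+\rho,\mu)=(\mu,\mu),$$
where $\rho$ is half the sum of the positive roots of $\mathfrak k$. Since $(\psi,\mu)=\mu(h)>0$, the number $r$ is real. ∎

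Let $\Pi_n$ be the reproducing kernel of $H_{r_0+n}$. Compute it from an orthonormal basis of $h$-eigenvectors containing $s_n/\|s_n\|$. All the other basis vectors vanish at the point $\bar e$, where $t=1$ and $z=0$. Hence
$$\Pi_n(u,\bar w)=\frac{(u,\bar w)^n}{\|s_n\|^2}\,\Pi_0(u,\bar w)$$
when $w=\bar e$. Both sides are $K_{\mathbb R}$-invariant and have the same homogeneity in $w$. Since $K_{\mathbb R}\times\mathbb R^+$ is transitive on $Y$, the identity holds for all $w$.

Summing over $n$ gives (3.5). The sum converges locally uniformly because ${}_1F_2$ is entire. By the Cauchy–Schwarz inequality, the homogeneous components of any vector in $\mathcal H$ then sum locally uniformly to a holomorphic half-form. This half-form determines the components, and it is reproduced by $\mathcal K$. This proves Theorem 3.3. ∎

## §6. The Annihilator of $H$.

To prove Theorem 3.4, we enlarge $\mathcal D$ to $\mathcal A=\bigoplus_kt^k\,(\mathbb C(E)\otimes\mathcal W)$. An element of $\mathcal A$ acts on $M_r$ for all large $r$. Multiplying $s_0$ by the functions $t$ and $t\ell_y$ shows that $F_{r_0+n}$ contains all polynomials of degree at most $n$. So an element of $\mathcal A$ which kills $H_r$ for all large $r$ is zero.

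Consequently our formulas define a homomorphism $\tilde\pi:\mathcal U(\mathfrak g)\to\mathcal A$, whose kernel $J$ contains $I$. As $J$ is finitely generated as a left ideal, it kills some $H_r$. The vectors killed by $J$ form a submodule, so $J=I$ by irreducibility.

Filter $\mathcal A$ by giving $t$, $E$ and $\partial_j$ degree $1$, and $z_j$ degree $0$. A rational function of $E$ has its usual degree at infinity. Then $[\mathcal A_i,\mathcal A_j]\subset\mathcal A_{i+j-1}$, and $\operatorname{gr}\mathcal A$ is the algebra of regular functions on $Z=(\mathbb C^*)^2\times\mathbb C^{2m}$.

By Proposition 3.1, $\tilde\pi(\mathfrak g)\subset\mathcal A_1$. So $\mathfrak g$ acts on $Z$ by vector fields, and the symbols of $\tilde\pi(\mathfrak g)$ define a non-zero map $\Phi:Z\to\mathfrak g^*\simeq\mathfrak g$, equivariant for $\mathfrak g$ and for $\mathbb C^*$. The closure of its image is an irreducible invariant cone of dimension at most $2m+2$. Every non-zero closed invariant cone contains $O_{\min}$, and $\dim O_{\min}=2\dim Y=2m+2$. So the closure of the image is $\overline{O}_{\min}$. In particular $\Phi$ identifies some small connected open set in $Z$ with an open set $U\subset O_{\min}$.

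**Lemma 6.1.** *Every $\mathfrak g$-finite element of $\operatorname{gr}_n\mathcal A$ lies in $\Phi^*S^n(\mathfrak g)$, and is zero if $n<0$.*

**Proof.** Let $V\subset\operatorname{gr}_n\mathcal A$ be a finite-dimensional irreducible submodule. View it as a space of functions on $U$, homogeneous of degree $n$. Choose $o\in U$ at which the evaluation $\epsilon\in V^*$ is non-zero. The parabolic subalgebra normalizing $\mathbb Co$ acts on $\epsilon$ by $n$ times its character on $o$. Hence $n\ge0$, and there is an equivariant embedding $V^*\to S^n(\mathfrak g)$ with $\epsilon\mapsto o^n$. For $F\in V$ and $g$ near the identity, $F(g\cdot o)=\langle F,g\epsilon\rangle$ is then a linear function of $(g\cdot o)^n$. ∎

Every element of $\tilde\pi(\mathcal U(\mathfrak g))$ is $\mathfrak g$-finite. By Lemma 6.1 we can remove its leading terms one after another, which gives
$$\tilde\pi(\mathcal U(\mathfrak g))\cap\mathcal A_n=\tilde\pi(\mathcal U_n(\mathfrak g)).$$
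Thus $\operatorname{gr}(\mathcal U(\mathfrak g)/I)=\Phi^*S(\mathfrak g)$ is the coordinate ring of $\overline O_{\min}$. This ring is a domain, and hence so is $\mathcal U(\mathfrak g)/I$. This proves Theorem 3.4. ∎

**Remark 6.2.** Formula (6.25) of [B] also identifies $\mathcal U(\mathfrak g)/I$ with the algebra of all $\mathfrak k$-finite endomorphisms of $H$. We do not assert this. It cannot hold as written, since the projections onto the $H_r$ are $\mathfrak k$-finite zero-divisors.

## §7. Examples.

Suppose $\mathfrak k=\mathfrak{sl}_2^{\oplus m}$ and $\mathfrak p=S^{w_1}\mathbb C^2\otimes\cdots\otimes S^{w_m}\mathbb C^2$, where $\sum w_j=4$. In orthonormal coordinates, $P=\prod(\partial_j/\sqrt{w_j})^{w_j}$ up to a factor of modulus $1$. Hence $c=\prod w_j!/w_j^{w_j}$. For the half-form bundles listed in [B, Table 6.9], formula (3.3) gives the following values, which agree with that table.

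| $\mathfrak g_{\mathbb R}$ | $(w_j)$ | $r_0$ | $X_0$ | $c$ | $a,\ b$ |
|---|---|---|---|---|---|
| $\mathfrak{sl}(3,\mathbb R)$ | $(4)$ | $1/2$ | $1/2$ | $3/32$ | $3/4,\ 5/4$ |
| $G_{2(2)}$ | $(3,1)$ | $1$ | $1$ | $2/9$ | $4/3,\ 5/3$ |
| $\mathfrak{so}(3,3)$ | $(2,2)$ | $1/2$ | $0$ | $1/4$ | $1/2,\ 1$ |
| $\mathfrak{so}(3,3)$ | $(2,2)$ | $1$ | $1$ | $1/4$ | $3/2,\ 3/2$ |
| $\mathfrak{so}(3,4)$ | $(2,1,1)$ | $1$ | $1/2$ | $1/2$ | $1,\ 3/2$ |
| $\mathfrak{so}(4,4)$ | $(1,1,1,1)$ | $1$ | $0$ | $1$ | $1,\ 1$ |
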